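\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\po}{\mathrm{po}}

\begin{document}
\title{Periodic orbit quantization without an ordering parameter\\
and below half the Heisenberg length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Re-summation of a trace formula should deliver the spectrum from as few
periodic orbits as possible. We construct a Pad\'e approximant to the
periodic orbit sum which needs no integer ordering of the orbits, and prove
its convergence, outside small discs, whenever the sum has a meromorphic
continuation. For bound systems with an exact functional equation we
prescribe the denominator in advance and obtain the optimal error exponent.
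On a closed hyperbolic surface of area $A$, orbits up to length $L$ give each
simple eigenvalue other than $1/4$ with error $\exp[-\pi L^2/2A+O(L)]$. All
levels are obtained with exponential accuracy once $L$ exceeds the fraction
$1/\pi$ of the Heisenberg length by a fixed factor, whereas Riemann-Siegel
type formulae use the fraction $1/2$. Both constants are best possible for
methods based on the functional equation and the short orbits.
\end{abstract}

Trace formulae express the eigenvalues or resonances of a quantum system
through the periodic orbits (po) of the classical motion \cite{Gut}. For a
scaling system with wave number $k$ one has to locate the poles of
\begin{equation}
 g(k)=\sum_{\po}\mathcal A_{\po}\,e^{ikL_{\po}} ,
\label{g}
\end{equation}
where $L_{\po}>0$ is the orbit length and the Maslov phase is included in
the amplitude $\mathcal A_{\po}$. The poles lie outside the half-plane of
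convergence, and in a chaotic system the number of orbits grows exponentially
with length. It therefore matters how much of the spectrum the orbits with
$L_{\po}\le L$ determine, and how accurately.

Several re-summation techniques are in use (see \cite{MS} for a recent
introduction). Cycle expansions \cite{CE} can converge super-exponentially
\cite{PR}, but rely on a symbolic code. Harmonic inversion \cite{HI} and its
later Pad\'e variants \cite{Dec} need no code. They use orbits up to about
$2L_H$, where $L_H=2\pi\bar\rho$ is the Heisenberg length and $\bar\rho$ the
mean level density. For bound systems the Riemann-Siegel type formulae of
Berry and Keating \cite{BK} reduce this to $L_H/2$, which to our knowledge is
the shortest length reached by a general method. Main, Dando, Belki\'c and
Taylor \cite{MDBT} applied the Pad\'e approximant (PA) directly to
eq.~(\ref{g}), for open as well as bound systems. Their evidence for
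convergence is numerical. Their method also requires an integer label for
the orbits, such as the Maslov index, and they note that this excludes the
Riemann zeta function.

In this Letter we first remove the integer label and prove an error bound for
the PA (Theorem~\ref{T1}). We then show that in a bound system with an exact
functional equation the length needed at wave number $k$ is
\begin{equation}
 \lambda(k)=\frac1\pi\int_0^{\pi/2}L_H(k\sin\alpha)\,d\alpha .
\label{lambda}
\end{equation}
This is less than $L_H(k)/2$ whenever the level density increases, and equals
$L_H(k)/\pi$ when $\bar\rho\propto k$, as for two degrees of freedom.
Theorem~\ref{T2} gives an explicit re-summation with this threshold, and
Theorem~\ref{T3} gives the matching lower bound. All results are analytical.
Below, $C$ and $c$ denote positive constants independent of $L$ and $k$.

\section{Pad\'e approximant without an ordering parameter}
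We assume that $a=\sum_{\po}|\mathcal A_{\po}|e^{-hL_{\po}}$ is finite for
some $h>0$, and that $g$ continues meromorphically to the plane. For
$Y\ge4h$ we put $k=iY(1-z)$ and $G(z)=g(k)$. The truncated orbit sum becomes
the power series
\begin{equation}
 G_L(z)=\sum_{j\ge0}z^j\Big[\sum_{L_{\po}\le L}\mathcal A_{\po}\,
 e^{-YL_{\po}}\frac{(YL_{\po})^j}{j!}\Big].
\label{GL}
\end{equation}
Each orbit is shared among all orders $j$ with Poisson weights, so no label
is needed. Let $n=\lfloor YL/9\rfloor$ and $1\le N\le n$. The PA is $P/Q$,
where $\deg P\le n-N$, $\deg Q\le N$, $Q\not\equiv0$ and
$QG_L-P=O(z^{n+1})$. One such rational function serves for all $|k|\le Y$.

Let $T$ be the monic polynomial whose zeroes are the poles of $G$ in
$|z|\le5$, with multiplicity, and let $H=\max_{|z|=4}|TG|$.

\begin{theorem}\label{T1}
Let $N\ge\deg T$ and $0<\eta\le1$. For $|k|\le Y$, outside at most $2N$
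discs of radius $\eta Y$,
\begin{equation}
 |g(k)-P(z)/Q(z)|\le(H+2a)\,(8/\eta)^{2N}\,2^{-n}.
\label{pade}
\end{equation}
\end{theorem}

\begin{proof}
We adapt the argument of Nuttall and Pommerenke \cite{NP} to allow for the
missing orbits. Normalize $\max_{|z|=4}|Q|=1$, and let $\Pi$ truncate a
Taylor series after degree $n$. Since $\deg TP\le n$, we have
$TP=\Pi(TQG_L)$, and hence
\[
 T(QG-P)=(1-\Pi)(TQG)+\Pi\big(TQ(G-G_L)\big).
\]
The disc $|k|\le Y$ lies in $|z|\le2$. There Cauchy's estimates on $|z|=4$
bound the first term by $H2^{-n}$. On $|z|=1/2$ we have $\Im k\ge Y/2$, so
$|G-G_L|\le ae^{-YL/4}\le a8^{-n}$, while $|TQ|\le8^N$. The second term is
therefore at most $a8^{N-n}\sum_{j\le n}4^j\le2a\,8^N2^{-n}$.

Now exclude the points within $\eta$ of a zero of $TQ$. Then $|T|\ge\eta^N$,
and
\[
 |Q(z)|\ge\prod_{Q(q)=0}\frac{|z-q|}{4+|q|}\ge(\eta/8)^N ,
\]
because a factor is at least $\eta/8$ if $|q|\le4$ and at least $1/4$
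otherwise. Division by $TQ$ gives eq.~(\ref{pade}).
\end{proof}

The choice $\eta=8\cdot2^{-n/(4N)}$ makes the error at most
$(H+2a)2^{-n/2}$. For any fixed $Y$ and $N=\lceil\sqrt L\rceil$, this is
$O(2^{-YL/18})$.

More holds if $g=f_1/f_2$ with $f_1,f_2$ entire and
$\ln|f_i|\le C(1+|k|)^d$, $d>1$. Jensen's formula gives $\deg T=O(Y^d)$. The
minimum modulus theorem \cite{Lev} gives a circle $|z|=r\in[4,5]$ on which
$\ln|f_2|\ge-CY^d$, so that $\ln H\le CY^d$. Taking $Y=L^\gamma$ and
$N=\lceil Y^d\ln L\rceil$ yields
\begin{equation}
 |g-P/Q|\le\exp(-cL^{1+\gamma}),\qquad 0<\gamma<1/(d-1),
\label{super}
\end{equation}
for large $L$.

In both cases the radii of the excluded discs add up to less than any inverse
power of $L$. A simple pole of $g$ can thus be isolated by a circle which
avoids the discs and whose radius stays in a fixed interval. The ratio
$\oint k(P/Q)\,dk\big/\oint(P/Q)\,dk$ locates the pole with an error of the
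same order, even if the PA has spurious poles.

\section{A prescribed denominator for bound systems}
For a bound system, $g$ is proportional to the logarithmic derivative of a
zeta function with a pseudo-orbit expansion
\begin{equation}
 \zeta(k)=\sum_\nu c_\nu e^{ik\ell_\nu}.
\label{pseudo}
\end{equation}
The $\ell_\nu$ are sums of orbit lengths, so the terms with $\ell_\nu<L$
involve only orbits shorter than $L$. The mean density enters through a phase
$\theta$ with $\theta'=\pi\bar\rho=L_H/2$. We assume that $\theta$ is odd
and real analytic on the real axis, that $\theta'$ is polynomially bounded,
that $\theta''(x)>0$ for $x>0$, and that $x\theta''(x)\ge c$ for $x\ge1$.

Fix $h\ge2$. We call $\zeta$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $\zeta$ is bounded for $\Im k\ge h$, and $U\zeta$ is holomorphic
for $\Im k\ge0$, where $U$ is a given even real polynomial of degree $D$
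without real zeroes;
\item[(ii)] $Z(x)=e^{-i\theta(x)}\zeta(x)$ is real and even for real $x$.
\end{enumerate}
Condition (ii) is the functional equation. The factor $U$ is needed only for
the pole of the Riemann zeta function; elsewhere $U=1$. Two admissible
functions \emph{agree up to length $L$} if their difference is
$O(e^{-L\Im k})$ for $\Im k\ge h$. This holds for two series (\ref{pseudo})
which converge absolutely there and have the same terms with $\ell_\nu<L$.

We again approximate by a ratio, but now build the denominator from $\theta$
alone. The function $\lambda$ of eq.~(\ref{lambda}) is strictly increasing,
and the assumption on $x\theta''$ gives
\begin{equation}
 \lambda(2r)-\lambda(r)\ge c\qquad(r\ge2).
\label{doubling}
\end{equation}
For large $L$ we can therefore define $R$ by $\lambda(R)=L$. For $\Im k>0$,
with principal square roots, we set
\begin{equation}
 w(k)=\int_0^R\frac{[L-\lambda(r)]\,r\,dr}{\sqrt{r^2-k^2}},\qquad
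 K(k)=\frac{U(k)\,e^{w(k)-ikL}}{\big(R+\sqrt{R^2-k^2}\big)^{D+1}} .
\label{K}
\end{equation}
The factor $e^w$ is a quenching function in the sense of Carleman \cite{Aiz}.
The equation for $R$ is of the Mhaskar-Rakhmanov-Saff type known from
potential theory \cite{ST}. A related equilibrium problem decides which
eigenvalues the Lanczos method finds \cite{Kui}.

The function $w$ is holomorphic, has $\Re w\ge0$, and is bounded and
continuous up to the real axis. To find its boundary values, write
$\lambda(r)=\frac2\pi\int_0^r\theta'(y)(r^2-y^2)^{-1/2}dy$ and use
$\int_y^x r\,[(x^2-r^2)(r^2-y^2)]^{-1/2}dr=\pi/2$. This gives Abel's identity
\begin{equation}
 \theta(x)=\int_0^x\frac{\lambda(r)\,r\,dr}{\sqrt{x^2-r^2}}\qquad(x>0).
\label{abel}
\end{equation}
For $k\to x+i0$ and $r<x$ we have
$(r^2-k^2)^{-1/2}\to i(x^2-r^2)^{-1/2}$. Hence
\begin{equation}
 w(x)-ixL=E(x)+i[\varphi(x)-\theta(x)] .
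\label{bv}
\end{equation}
Here $E$ is even and vanishes for $|x|\ge R$, $\varphi$ is odd and vanishes
for $|x|\le R$, and otherwise, for $x\ge0$,
\begin{equation}
 E(x)=\int_x^R\frac{[L-\lambda(r)]\,r\,dr}{\sqrt{r^2-x^2}},\qquad
 \varphi(x)=\int_R^x\frac{[\lambda(r)-L]\,r\,dr}{\sqrt{x^2-r^2}} .
\label{E}
\end{equation}

By eq.~(\ref{bv}) and (ii), $F=K\zeta$ is real and even on $(-R,R)$. The rule
$F(-k)=F(k)$ therefore continues it holomorphically through this interval to
the lower half-plane. Our approximant to $F$ is
\begin{equation}
 F_L(k)=\frac i\pi\int_{-\infty+ih}^{\infty+ih}
 K(p)\,\zeta(p)\,\frac{p\,dp}{p^2-k^2},\qquad|\Im k|<h,
\label{FL}
\end{equation}
and the quantization condition is $F_L(k)=0$. On $(-R,R)$ we put
$Z_L=e^{-i\theta}F_L/K$. Let $B$ be the supremum of $|\zeta|$ on the line
$\Im k=h$ and on the rectangles $R\le|\Re k|\le2R$, $0\le\Im k\le h$.

\begin{theorem}\label{T2}
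Admissible functions which agree up to length $L$ have the same $F_L$. If the
series (\ref{pseudo}) converges absolutely on $\Im k=h$, then
\begin{equation}
 F_L(k)=\sum_{\ell_\nu<L}c_\nu\,\frac i\pi\int_{-\infty+ih}^{\infty+ih}
 K(p)\,e^{ip\ell_\nu}\frac{p\,dp}{p^2-k^2} .
\label{finite}
\end{equation}
For $|\Re k|\le R-1$ and $|\Im k|\le h-1$,
\begin{equation}
 |F(k)-F_L(k)|\le CBe^{2hL}.
\label{errF}
\end{equation}
In particular, for real $|x|\le R-1$,
\begin{equation}
 |Z(x)-Z_L(x)|\le CBR^{D+1}e^{2hL-E(x)} .
\label{errZ}
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\sqrt{R^2-p^2}$. From $\Re s\ge0$ and $(R+s)(R-s)=p^2$ we get
$|R+s|\ge\max(R,|p|)$. Thus
\begin{equation}
 |K(p)|\le C\,e^{\Re w(p)+L\Im p}/\max(R,|p|).
\label{Kbound}
\end{equation}
Since $w$ is bounded, the integral (\ref{FL}) converges absolutely. If
$\zeta$ is replaced by a holomorphic function which is $O(e^{-L\Im p})$, the
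integrand is $O(|p|^{-2})$ throughout $\Im p\ge h$, and closing the contour
upwards gives zero. This proves the first statement and eq.~(\ref{finite}).

Next apply Cauchy's formula to $F$ in the rectangle $|\Re p|<2R$,
$|\Im p|<h$, slit along the real axis where $|p|\ge R$. The map $p\to-p$
exchanges the upper and lower halves of the boundary, so
\[
 F(k)=\frac i\pi\int_\Gamma K(p)\,\zeta(p)\,\frac{p\,dp}{p^2-k^2},
\]
where $\Gamma$ is the polygonal path through $-R$, $-2R$, $-2R+ih$, $2R+ih$,
$2R$, $R$. On subtracting eq.~(\ref{FL}) the top side cancels. There remain
the two real segments, the two vertical sides, and the half-lines $\Im p=h$,
$|\Re p|\ge2R$.

On the real segments $\Re w=0$. For $|\Re p|\ge2R$, differentiation of
eq.~(\ref{K}) gives
\[
 |w'(p)|\le[L-\lambda(0)]\,\frac{R^2|p|/2}{(3|p|^2/4)^{3/2}}\le L-\lambda(0).
\]
Integrating upwards from the real axis, we find $\Re w\le h[L-\lambda(0)]$
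on the vertical sides and half-lines. On all remaining pieces we therefore
have $|K\zeta|\le CBe^{2hL}/|p|$, and also
$|p/(p^2-k^2)|\le(1+|\Re p|-R)^{-1}$. Integration gives eq.~(\ref{errF}).
Equation~(\ref{errZ}) follows from $|K(x)|\ge cR^{-D-1}e^{E(x)}$.
\end{proof}

\section{Optimality}
We now show that neither the exponent $E(x)$ nor the range $R$ can be
improved, even if all zeroes are known to be real.

\begin{theorem}\label{T3}
Suppose also that $\theta'(0)\ge0$. For every large $L$ there are admissible
functions $\zeta_0,\zeta_1$ with $U=1$ which agree up to length $L$. In
$\Im k\ge0$ they satisfy $|\zeta_i|\le(2+|k|)^C$ and have only real simple
zeroes, and $|\zeta_i-1|\le C/\Im k$ for $\Im k\ge h$. Moreover,
\begin{equation}
 |Z_1(x)-Z_0(x)|\ge R^{-C}e^{-E(x)}\qquad(|x|\le R-1).
\label{lowZ}
\end{equation}
Their $j$th positive zeroes $y_j$ and $y_j'$ satisfy
$|y_j'-y_j|\ge R^{-C}e^{-E(y_j)}$ whenever $y_j\le R-1$. Every unit interval
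in $[R,\infty)$ contains a $y_j$ with $|y_j'-y_j|\ge y_j^{-C}$.
\end{theorem}

We produce functions with a given phase by rounding that phase to a multiple
of $\pi$, a device familiar from Beurling-Malliavin theory \cite{HM}. Let
$\sigma$ be the $\pi$-periodic function with $\sigma(t)=t$ for $|t|<\pi/2$.

\begin{lemma}
Let $\psi\in C^1(\mathbb R)$ be odd and unbounded, strictly increasing where
it is non-zero, with $0\le\psi'(y)\le(2+|y|)^\beta$. Let $J_\psi$ be the set
of zeroes of $\cos\psi$, and
$\delta_\psi(k)=\min\{1,\operatorname{dist}(k,J_\psi)\}$. Then
\[
 m_\psi(k)=\exp\Big\{\frac1\pi\int_{-\infty}^\infty\sigma(\psi(y))
 \Big[\frac1{y-k}-\frac y{1+y^2}\Big]dy\Big\}
\]
extends continuously to $\Im k\ge0$, and $e^{-i\psi}m_\psi$ is real and even
on the real axis. With $b$ depending only on $\beta$,
\begin{equation}
 (2+|k|)^{-b}\delta_\psi(k)\le|m_\psi(k)|\le(2+|k|)^{b}\delta_\psi(k).
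\label{m}
\end{equation}
\end{lemma}

\begin{proof}
Let $x=\Re k$ and $\rho(k)=(2+|k|)^{-\beta'}$. Choose $\beta'$, depending
only on $\beta$, so that $8\rho\,\psi'<1$ on $|y-x|\le4\rho$. This interval
then contains at most one point of $J_\psi$.

Since $\sigma$ is bounded, the region $|y-x|\ge\rho$ contributes
$O(\ln(2+|k|))$ to $\ln|m_\psi|$. On $|y-x|<\rho$ the term $y/(1+y^2)$
contributes $O(1)$. There $\sigma(\psi(y))$ is the sum of a constant, of
$\psi(y)-\psi(x)$, and possibly of a step of height $-\pi$ at some
$y_*\in J_\psi$. The constant contributes nothing, because $\Re(y-k)^{-1}$ is
odd about $x$. The second term contributes $O(1)$. The step contributes
\[
 \ln|y_*-k|-\ln|x+\rho-k|=\ln\delta_\psi(k)+O(\ln(2+|k|)).
\]
If there is no step, then $\delta_\psi(k)\ge\rho$. This proves
eq.~(\ref{m}).

Away from $J_\psi$ the density $\sigma(\psi)$ is locally Lipschitz, so
$m_\psi$ has continuous boundary values with argument $\sigma(\psi)$, which
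equals $\psi$ modulo $\pi$. At $J_\psi$ it tends to zero. Evenness follows
from $m_\psi(-\bar k)=\overline{m_\psi(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $\sigma$ has mean zero and $\theta'$ increases on $(0,\infty)$, the
second mean value theorem shows that $\sigma(\theta(y))$ has a bounded
primitive. Integration by parts gives $\ln m_\theta(k)=\kappa+O(1/\Im k)$
with a real constant $\kappa$. We take $\zeta_0=e^{-\kappa}m_\theta$. It is
admissible by Schwarz reflection, and its zeroes are the points of
$J_\theta$, all simple.

Integrating by parts in eqs.~(\ref{abel}) and (\ref{E}) and then
differentiating, we find for $x>R$
\begin{equation}
 \varphi'(x)=\int_R^x\frac{x\lambda'(r)\,dr}{\sqrt{x^2-r^2}}>0,\qquad
 \theta'(x)-\varphi'(x)=\lambda(0)+
 \int_0^R\frac{x\lambda'(r)\,dr}{\sqrt{x^2-r^2}}\ge L .
\label{phi}
\end{equation}
The Lemma thus applies to $\varphi$ with the same $\beta$ and $b$ as to
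$\theta$. Fix an integer $q$, let $x_1,\dots,x_q$ be the first positive
points of $J_\varphi$, and put
\[
 \Delta(k)=R^{-C_0}\,e^{ikL-w(k)}\,m_\varphi(k)\prod_{j=1}^q(k^2-x_j^2)^{-1},
 \qquad\zeta_1=\zeta_0+\Delta .
\]
By eq.~(\ref{doubling}), $\varphi(3R)\ge cR$, so the $x_j$ lie in $(R,3R)$
for large $L$. They are at least $R^{-C}$ apart. For a suitable $C_0$,
depending on $q$, eq.~(\ref{m}) and $\Re w\ge0$ therefore give
\begin{equation}
 |\Delta(k)|\le(2+|k|)^{b-2q}e^{-L\Im k},\qquad
 |\Delta(x)|\ge(R+|x|)^{-C}e^{-E(x)}\delta_\varphi(x).
\label{Delta}
\end{equation}
By eq.~(\ref{bv}), $e^{-i\theta}\Delta$ is real and even on the real axis.
For $2q\ge b$ it follows that $\zeta_1$ is admissible, obeys the stated
bounds, and agrees with $\zeta_0$ up to length $L$. Equation~(\ref{lowZ})
holds because $\delta_\varphi=1$ on $|x|\le R-1$.

It remains to compare the zeroes. The ratio $\Delta/\zeta_0$ is real on the
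real axis and extends meromorphically to the plane by reflection. The discs
$|k-y|<\rho(y)$, $y\in J_\theta$, are disjoint. By eqs.~(\ref{m}) and
(\ref{Delta}) we can choose $q$, independently of $L$, so that
$|\Delta/\zeta_0|\le1/2$ outside them. Then $\zeta_1$ has no zeroes there.

In the disc around $y$, the function $f=(k-y)\Delta/\zeta_0$ is holomorphic
with $|f|\le\rho(y)/2$. By Rouch\'e's theorem, $k-y+f$ has exactly one zero
$y'$ in the disc, and it is real by symmetry. This is the zero of $\zeta_1$.
We have $|f(y')|=|y'-y|$, and Schwarz's lemma gives $|f(y')-f(y)|\le|y'-y|$.
Hence
\[
 2|y'-y|\ge|f(y)|=|\Delta(y)/\zeta_0'(y)|
 \ge(R+|y|)^{-C}e^{-E(y)}\delta_\varphi(y).
\]
This proves the claim for $y_j\le R-1$. By eq.~(\ref{phi}), a unit interval
in $[R,\infty)$ contains at least $L/\pi-2$ more points of $J_\theta$ than of
$J_\varphi$. At most two of their discs protrude from the interval, so for
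$L>4\pi$ one of the discs misses $J_\varphi$. At its centre $E(y)=0$ and
$\delta_\varphi(y)\ge\rho(y)$, which proves the last claim.
\end{proof}

A method which uses only $\theta$ and the data up to length $L$ cannot
distinguish $\zeta_0$ from $\zeta_1$. For one of them it errs by at least
half their difference. This optimality refers to the class of admissible
functions. We do not claim that $\zeta_0$ and $\zeta_1$ come from dynamical
systems, and further geometric or arithmetic information may permit more.

\section{The three-disk scattering system}
Consider three or more disjoint, smooth, strictly convex obstacles, none of
which meets the convex hull of two others. Chaubet and Petkov \cite{CP}
proved that the sum (\ref{g}) with the Gutzwiller amplitudes for Dirichlet or
Neumann conditions, which converges absolutely for large $\Im k$, continues
meromorphically to the plane with simple poles.

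For three unit disks at the corners of an equilateral triangle, the condition
holds when the side exceeds $4/\sqrt3$. This includes both separations, $6$
and $2.5$, studied in ref.~\cite{MDBT}. Theorem~\ref{T1} thus applies to the
full orbit sum, without symmetry reduction. It gives every pole, however deep
in the complex plane, with error $O(2^{-YL/18})$ for any sufficiently large
fixed $Y$.

\section{Surfaces of constant negative curvature}
On a closed orientable surface of curvature $-1$ and area $A$ all Maslov
indices vanish. The Selberg zeta function is
\[
 \zeta(k)=\prod_{\mathrm{prim}}\prod_{j\ge0}
 \big(1-e^{(ik-j-1/2)L_{\po}}\big),
\]
where the outer product runs over the oriented primitive closed geodesics.
We use the following standard facts \cite{Hej}. The product and its expansion
(\ref{pseudo}) converge absolutely for $\Im k>1/2$. The function $\zeta$ is
entire, with $\ln|\zeta|\le C(1+|\Re k|)$ in every horizontal strip. Its
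zeroes in $\Im k\ge0$ are the points $k_j$ for which $k_j^2+1/4$ is an
eigenvalue of the Laplacian. Their order is the multiplicity, doubled if
$k_j=0$. Finally, (ii) holds with $\theta'(x)=\frac A2x\tanh\pi x$.

Theorem~\ref{T2} applies with $h=2$ and $U=1$. Equation~(\ref{lambda}) gives
$\lambda(r)=Ar/\pi+O(1)$, so $R=\pi L/A+O(1)$ and $B\le e^{CL}$. With
$u=|x|/R$, integration by parts in eq.~(\ref{E}) yields
\begin{equation}
 E(x)=\frac{\pi L^2}{2A}\Big[\sqrt{1-u^2}-u^2\operatorname{arcosh}\frac1u\Big]
 +O(L).
\label{Esel}
\end{equation}
By Theorems~\ref{T2} and \ref{T3}, the optimal error in $Z(x)$ for this phase
is $\exp[-E(x)+O(L)]$. At the customary cut-off $L=L_H/2$ we have
$u\simeq2/\pi$, and the error is already exponentially small in the number of
levels below $x$. The passage to individual eigenvalues needs no assumption
on level spacings.

\begin{corollary}
Fix $0<\varepsilon<1$. There is $c_0>0$ such that the following holds for
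large $L$. Surround each point $\pm k_j$ by a disc of radius $e^{-c_0L}$. In
the rectangle $|\Re k|\le(1-\varepsilon)\pi L/A$, $|\Im k|\le1$, all zeroes
of $F_L$ lie in these discs. Each connected cluster of discs inside the
rectangle contains equally many zeroes of $F_L$ and of $F$, counted with
multiplicity. A fixed zero $k_j$ of order $\mu$ has $\mu$ zeroes of $F_L$
within the distance
\begin{equation}
 \exp\Big[-\frac{\pi L^2}{2A\mu}+O(L)\Big].
\label{levels}
\end{equation}
\end{corollary}

\begin{proof}
Since $F$ is even, it suffices to bound it from below for $\Im k\ge0$. In the
rectangle $|k|\le(1-\varepsilon/2)R$. For $r>|k|$ we have
$\Re(1-k^2/r^2)^{-1/2}\ge1/2$, so
\[
 \Re w(k)\ge\frac12\int_{(1-\varepsilon/2)R}^R[L-\lambda(r)]\,dr\ge c_1L^2 .
\]
Consider the disc of radius $16$ about $\Re k+2i$. At its centre
$|\zeta|\ge c$, and throughout it $|\zeta|\le e^{CL}$. By Jensen's formula
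there are $O(L)$ zeroes within distance $8$ of the centre. Dividing them out
and applying the Borel-Carath\'eodory inequality gives
$|\zeta(k)|\ge e^{-CL}\eta^{CL}$ when $k$ is at distance at least $\eta\le1$
from all zeroes. Outside the small discs, therefore,
\[
 |F(k)|\ge\exp(c_1L^2-Cc_0L^2-CL).
\]
For small $c_0$ this exceeds the bound $e^{CL}$ on $|F-F_L|$, and Rouch\'e's
theorem proves the first two claims.

For bounded $k$, the function $r/\sqrt{r^2-k^2}-1$ has uniformly bounded
$L^1$ norm on $r>0$. Hence $w(k)=\pi L^2/2A+O(L)$. Near a fixed $k_j$ this
gives $|F(k)|\ge|k-k_j|^\mu\exp(\pi L^2/2A-CL)$, and Rouch\'e's theorem
yields eq.~(\ref{levels}).
\end{proof}

By Weyl's law each cluster has diameter $O(L^2e^{-c_0L})$. Since
$L_H\simeq Ak$, all levels up to $k$ are obtained with exponential accuracy
from $L=(1+\varepsilon)L_H/\pi$, for any fixed $\varepsilon>0$. The number of
orbits up to length $L$ grows like $e^L/L$. Where a Riemann-Siegel type
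formula uses $\mathcal N$ orbits, eq.~(\ref{finite}) thus needs only
$\mathcal N^{2/\pi+\varepsilon}$.

\section{The Riemann zeta function}
Our last example is the case excluded in ref.~\cite{MDBT}. Here
$\zeta(k)=\sum_{\nu\ge1}\nu^{-1/2}e^{ik\ln\nu}$, the orbits are the prime
powers up to $X=e^L$, and we take $U=k^2+1/4$. The function $U\zeta$ is entire
of order one \cite{Tit}. Equation~(\ref{super}) therefore holds for
$g=\zeta'/\zeta$ with every $\gamma>0$, without the Riemann hypothesis.

In Theorem~\ref{T2}, $Z$ is Hardy's function and
$\theta(x)=\arg\Gamma(\frac14+\frac{ix}2)-\frac x2\ln\pi$. The partial
fraction series of $\Gamma'/\Gamma$ shows that $\theta''>0$ for $x>0$.
Stirling's formula gives $\theta'=\frac12\ln(x/2\pi)+O(x^{-2})$ and
$\theta''\sim1/(2x)$. Hence $\lambda(r)=\frac12\ln(r/4\pi)+O(1/r)$ for
$r\ge1$, and $R=4\pi X^2+O(1)$. Since $B=O(R)$, eqs.~(\ref{E}) and
(\ref{errZ}) give, for $1\le t\le R-1$ and $u=t/R$,
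\begin{equation}
 |Z(t)-Z_L(t)|\le X^C\exp\Big[-2\pi X^2\big(\sqrt{1-u^2}-u\arccos u\big)\Big].
\label{riemann}
\end{equation}
Thus $(1+\varepsilon)\sqrt{t/4\pi}$ terms give an error $e^{-ct}$, while the
Riemann-Siegel sum has $\sqrt{t/2\pi}$ terms. The construction of $\Delta$
and the bounds (\ref{Delta}) did not use $\theta'(0)\ge0$. The pair $\zeta$,
$\zeta+\Delta$ therefore shows that the exponent in eq.~(\ref{riemann}) is
optimal among admissible functions.

Several earlier works are close to this example. Farmer and Ryan \cite{FR}
found numerically that optimized weights in the approximate functional
equation extract unexpectedly many digits from few coefficients. Functions
such as $\Delta$ correspond to the Sonine spaces studied by de Branges and
Burnol \cite{Bur}. The exponent $2\pi X^2$ at $u=0$ is the one known from the
tails of prolate functions. These also govern the computations of Andrews,
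Connes and La Gatta \cite{ACL} with the truncated Weil form. Their
approximants are designed to have only real zeroes, which ours are not, and
the accuracy they observe from the primes up to $X$ is on the scale
$e^{-4\pi X}$.

\bigskip
In conclusion, Pad\'e re-summation of a meromorphic periodic orbit sum needs
no ordering parameter and has a provable rate of convergence. With an exact
functional equation, a denominator fixed by the mean density attains the
optimal error exponent. The orbit length needed for exponential accuracy is
then given by eq.~(\ref{lambda}), which is $L_H/\pi$ for two degrees of
freedom.

The saving is in the number of orbits. The weights in eq.~(\ref{finite}) can
be exponentially large, so the orbit data must be known to high precision,
and we make no claim about computing time. For the same reason
Theorem~\ref{T2} does not extend as it stands to systems whose functional
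equation holds only to leading order in $\hbar$. How much of the gain
survives there remains open.

\end{document}
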